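\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}

\title[An elementary proof of quasi-invariance]{An elementary proof of
quasi-invariance for subelliptic heat kernel measures on
infinite-dimensional Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baudoin, Gordina and Melcher that the
subelliptic heat kernel measure on an infinite-dimensional Heisenberg-like
group is quasi-invariant under the Cameron-Martin subgroup, with Gaussian
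$L^q$-bounds on the Radon-Nikodym derivatives. By isolating a two-dimensional
space of loops in the Brownian path, we show that central translations have
bounded densities. The classical Cameron-Martin formula then takes care of the
horizontal directions. No curvature bounds or finite-dimensional
approximations are needed, and the constant depends only on the number of
vertical directions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give an elementary proof of quasi-invariance, with $L^q$-estimates, for
subelliptic heat kernel measures on the Heisenberg-like groups of Driver and
Gordina \cite{DG08}. The theorem is due to Baudoin, Gordina and Melcher
\cite{BGM}. They verify the generalized curvature-dimension inequality of
\cite{BG} on finite-dimensional subgroups, derive from it reverse log Sobolev
and Harnack inequalities, and pass to the limit. The later treatments in
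\cite{Gordina,BE} take their key estimate from \cite{BGM}.

There are also probabilistic approaches. Driver, Eldredge and Melcher
\cite{DEM} prove quasi-invariance and smoothness by writing the heat kernel
as a mixture of Gaussian densities and estimating the inverse of a random
covariance matrix. In finite dimensions, Arnaudon, B\'en\'efice, Bonnefont and
F\'eral \cite{ABBF} shift Legendre coefficients of the Brownian path to obtain
a log-Harnack inequality, a Bismut type formula and a weak reverse log Sobolev
inequality. As far as we know, neither method has produced $L^q$-estimates of
the form found in \cite{BGM}.

\subsection{Statement of Results}

Let $G=W\times\bC$ be the Heisenberg-like group built from an abstract Wiener
space $(W,H,\mu)$ and a skew-symmetric form $\omega:W\times W\to\bC$. Write
$G_{CM}=H\times\bC$ for its Cameron-Martin subgroup and $d$ for the horizontal
distance. Given a standard Brownian motion $B$ on $W$, let $\nu_t$ be the law
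of
\begin{equation}
\label{e.g}
g_t=\left(B_t,\frac12\int_0^t\omega(B_s,dB_s)\right).
\end{equation}
These objects are reviewed in Section \ref{s.groups}. Throughout, we set
\[
m:=\dim\bC,\qquad N:=\lfloor m/2\rfloor+1,\qquad \kappa:=2+7N.
\]
In Theorem \ref{t.qi} we prove that, for $y\in G_{CM}$ and $T>0$, the left and
right translates of $\nu_T$ by $y$ are equivalent to $\nu_T$, and that each of
the two densities $J_y$ satisfies
\begin{equation}
\label{e.main}
\|J_y\|_{L^q(G,\nu_T)}\le\exp\left(\kappa\,\frac{(q-1)\,d^2(e,y)}{2T}\right),
\qquad 1<q<\infty.
\end{equation}
We also find that $J_y$ is bounded when $y\in\{0\}\times\bC$; see Proposition
\ref{p.central}.

The estimate of \cite{BGM} involves the trace $\|\omega\|_2^2$ and the least
eigenvalue $\rho_2$ of the quadratic form
$z\mapsto\sum_{i,j}\langle\omega(e_i,e_j),z\rangle_\bC^2$ on $\bC$, where
$\{e_i\}$ is an orthonormal basis of $H$. Since
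$1\le N\le m\le\|\omega\|_2^2/\rho_2$, we have
$\kappa\le1+8\|\omega\|_2^2/\rho_2$. Hence \eqref{e.main} implies
\begin{equation}
\label{e.BGM}
\|J_y\|_{L^q(G,\nu_T)}\le
\exp\left(\left(1+\frac{8\|\omega\|_2^2}{\rho_2}\right)
\frac{q\,d^2(e,y)}{2T}\right).
\end{equation}
This is the bound of \cite[Theorem 5.9]{BGM} with two numerical factors
corrected. The arXiv version of that paper, to which all our references are
made, has $2$ in place of $8$ and $4T$ in place of $2T$. In that form the
bound is false, as we show in Example \ref{ex.false}. The two factors arise as
follows.
\begin{enumerate}
\item In the proof of \cite[Proposition 4.3]{BGM}, the antisymmetric part of a
product of two vector fields is taken to be their commutator, rather than half
of it. Thus $\rho_2$ should be $\rho_2/4$.
\item The reverse inequalities of \cite[Section 2.1]{BGM} are computed for
$e^{TL}$, where $L$ is the sub-Laplacian, whereas $\nu_T$ corresponds to
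$e^{TL/2}$. Compare \cite[Section 6.3]{BE}, which uses the law of $g_{2T}$.
\end{enumerate}
Both corrections are needed in the argument of \cite{BGM}, and we make no
claim about the bound that results from making only one of them.

\subsection{Discussion of proofs}

If $\xi$ is exponentially distributed with rate $K$ and $\theta\ge0$, then the
law of $\xi+\theta$ is at most $e^{K\theta}$ times the law of $\xi$. Our first
step is to find such a variable, up to a harmless distortion, inside the
stochastic area. Consider planar loops made of the first $N$ positive
frequencies. Their signed area is a positive definite quadratic form. By a
dimension count, there is a two-dimensional space of such loops whose addition
to a given path moves its endpoint in $G$ only along a prescribed central
line. Conditioning on the rest of the Brownian path leaves a positive definite
quadratic polynomial in two Gaussian variables, and this obeys the same
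inequality as $\xi$. It follows that $\nu_t$ has a bounded logarithmic
derivative $Z$ in the directions of $\bC$.

The second step is an integration by parts of Bismut type. A deterministic
shift of $B$ on an initial time interval produces a horizontal translation,
together with a central error which is linear in $B$. We absorb the error into
the remaining time interval by means of $Z$. The two intervals are
independent, so the resulting weight is conditionally Gaussian with bounded
variance. Integration along a horizontal path then gives \eqref{e.main}.

The last step is standard. It is Wang's interpolation with a varying exponent
\cite{Wang}, which is also used in \cite{BGM}; the route from exponential
moments of a logarithmic derivative to $L^q$-estimates is that of \cite{DG09}.
The dimension count has deterministic precedents in the index arguments for
the Goh condition \cite{AS} and in the vertical perturbations of curves by
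Fourier loops in \cite{LNNR}. Freezing most coefficients of the Brownian path
is also the method of \cite{ABBF}, where the remaining ones enter the area
linearly. On H-type groups, the boundedness of $Z$ is known from sharp heat
kernel estimates; see \cite{Eldredge}.

Section \ref{s.plane} contains the two-dimensional inequality, and Section
\ref{s.groups} the definitions. The two steps above are carried out in Section
\ref{s.ibp}, and the theorem is proved in Section \ref{s.qi}.

\section{A Gaussian inequality in two dimensions}
\label{s.plane}

When $Q(x)=|x|^2/(2K)$, the following lemma is the property of the exponential
distribution mentioned above.

\begin{lem}
\label{l.plane}
Let $X$ be a standard Gaussian vector in $\R^2$, let $K>0$, and let $Q$ be a
quadratic polynomial on $\R^2$ such that $KQ(x)-\frac12|x|^2$ is convex. Then,
for all $\theta\ge0$ and Borel $\phi:\R\to[0,\infty)$,
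\[
\E\,\phi(Q(X)+\theta)\le e^{K\theta}\,\E\,\phi(Q(X)).
\]
\end{lem}

\begin{proof}
The Hessian of $Q$ is positive definite, so there is an affine change of
variables $x=x(z)$, $z\in\mathbb{C}\cong\R^2$, for which $Q=Q_0+|z|^2$ with
$Q_0$ constant. The function $\Psi=\exp(KQ-\frac12|x|^2)$ is convex in $z$. In
polar coordinates, we see that $Q(X)$ has a density $\rho$ which vanishes on
$(-\infty,Q_0)$ and satisfies
\[
e^{Ku}\rho(u)=\mathrm{const}\cdot\int_0^{2\pi}
\Psi\big(\sqrt{u-Q_0}\,e^{i\beta}\big)\,d\beta,\qquad u\ge Q_0.
\]
The function $r\mapsto\int_0^{2\pi}\Psi(re^{i\beta})\,d\beta$ is even and
convex on $\R$, hence nondecreasing on $[0,\infty)$. Thus $e^{Ku}\rho(u)$ is
nondecreasing on $\R$, that is, $\rho(u-\theta)\le e^{K\theta}\rho(u)$. Now
integrate against $\phi$.
\end{proof}

\section{Heisenberg-like groups and heat kernel measures}
\label{s.groups}

The setting is that of \cite{BGM}. For the standard facts on Gaussian measures
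used here, see \cite{Bogachev}.

\subsection{The group, derivatives and distance}

Fix a real abstract Wiener space $(W,H,\mu)$, an inner product space $\bC$ of
dimension $1\le m<\infty$, and a continuous skew-symmetric bilinear map
$\omega:W\times W\to\bC$ whose values span $\bC$. As $H$ is dense in $W$, the
vectors $\omega(h,v)$ with $h,v\in H$ orthonormal also span $\bC$. The group
$G$ is $W\times\bC$ with the product
\[
(w,c)(w',c')=\left(w+w',\,c+c'+\tfrac12\omega(w,w')\right).
\]
Its identity is $e=(0,0)$, the inverse of $x$ is $-x$, and the elements
$(0,c)$ are central. The translations $L_yx=yx$ and $R_yx=xy$ are continuous
affine maps of the separable Banach space $W\times\bC$.

\begin{nota}
Let $\mathcal F$ be the space of bounded $C^1$ functions $f:G\to\R$ with
bounded Fr\'echet derivative, and let
$\mathcal F^+=\{f\in\mathcal F:\inf f>0\}$. For $f\in\mathcal F$, $h\in H$ and
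$c\in\bC$, put
\[
\hat hf(x)=\frac{d}{d\varepsilon}\bigg|_0f\big((\varepsilon h,0)\,x\big),
\qquad
\partial_cf(x)=\frac{d}{d\varepsilon}\bigg|_0f\big(x\,(0,\varepsilon c)\big).
\]
\end{nota}

The space $\mathcal F$ is stable under translations and contains all $C_b^1$
functions of finitely many continuous linear functionals. So, for any finite
Borel measure on $G$ and $1\le p<\infty$, $\mathcal F$ is dense in $L^p$ and
$\mathcal F^+$ is dense in the nonnegative cone of $L^p$.

\begin{df}
A $C^1$-path $\sigma=(A,a):[0,1]\to G_{CM}$ is \emph{horizontal} if
$\dot a=\frac12\omega(A,\dot A)$. Its length is $\int_0^1\|\dot A\|_H\,ds$,
and $d(x,y)$ is the infimum of the lengths of horizontal paths from $x$ to
$y$.
\end{df}

The distance $d$ is symmetric and left invariant. It is also finite. Indeed,
if $A$ runs around a loop of signed area $\theta$ in the plane of an
orthonormal pair $h,v$, then $a$ changes by $\theta\omega(h,v)$. Finitely many
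loops and one segment, traversed with zero speed at the junctions, therefore
lead from $e$ to any point of $G_{CM}$.

Horizontality says that $\sigma(s+\varepsilon)$ and
$\sigma(s)(\varepsilon\dot A(s),0)$ agree to first order in $\varepsilon$.
Hence, for $f\in\mathcal F$ and $x\in G$,
\begin{equation}
\label{e.chain}
\frac{d}{ds}f(\sigma(s)x)=\widehat{\dot A(s)}\,(f\circ L_{\sigma(s)})(x).
\end{equation}

\subsection{Brownian motion}

The It\^o integral in \eqref{e.g} is the $L^2$-limit of its Riemann sums: by
the It\^o isometry, the mean square error for a partition $\{t_i\}$ is
$\frac12\|\omega\|_2^2\sum_i(t_i-t_{i-1})^2$, where
$\|\omega\|_2^2=\iint\|\omega\|_\bC^2\,d\mu\,d\mu<\infty$. This allows a
pathwise description of $g_t$. For a continuous path $b:[0,t]\to W$ with
$b_0=0$ and increments $\Delta_ib=b_{t_i}-b_{t_{i-1}}$, we have
\begin{equation}
\label{e.prod}
(\Delta_1b,0)\cdots(\Delta_nb,0)
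=\Big(b_t,\frac12\sum_i\omega(b_{t_{i-1}},\Delta_ib)\Big).
\end{equation}
Let $g(b)$ be the limit of \eqref{e.prod} along the dyadic partitions of
$[0,t]$, when it exists. The mean square errors for these partitions are
summable, so $g_t=g(B|_{[0,t]})$ almost surely.

\begin{lem}
\label{l.basic}
Let $\tau,t>0$.
\begin{enumerate}
\item $g_\tau^{-1}g_{\tau+t}$ has law $\nu_t$ and is independent of
$B|_{[0,\tau]}$.
\item $\nu_t$ is invariant under $x\mapsto x^{-1}$.
\item If $g(b)$ exists and $k:[0,t]\to H$ is $C^1$ with $k_0=0$, then $g(b+k)$
exists and
\begin{equation}
\label{e.shift}
g(b+k)=g(k)\,g(b)\left(0,\int_0^t\omega(b_s,\dot k_s)\,ds\right).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use \eqref{e.prod} with partitions containing $\tau$. For (2), note
that replacing $B$ by the Brownian motion $s\mapsto B_{t-s}-B_t$ inverts the
product \eqref{e.prod}. For (3), expand the sum in \eqref{e.prod} for $b+k$.
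After summation by parts, its mixed terms add up to
\[
\omega(k_t,b_t)+\sum_i\omega(b_{t_{i-1}}+b_{t_i},\Delta_ik)
\longrightarrow\omega(k_t,b_t)+2\int_0^t\omega(b_s,\dot k_s)\,ds.\qedhere
\]
\end{proof}

For $k$ as in (3), write $\|k\|^2=\int_0^t\|\dot k_s\|_H^2\,ds$ and
$I(k)=\int_0^t\langle\dot k_s,dB_s\rangle_H$. We need two facts about Wiener
measure on $[0,t]$. First, if $k^1,\dots,k^n$ are orthonormal for this norm,
then $X=\sum_jI(k^j)k^j$ is a standard Gaussian vector in their span,
independent of $B-X$. Second, for bounded measurable $F$, we have the
Cameron-Martin formula
\begin{equation}
\label{e.CM}
\E\,F(B+k)=\E\big[F(B)\,e^{I(k)-\|k\|^2/2}\big].
\end{equation}

\section{Integration by parts on $G$}
\label{s.ibp}

\subsection{Central directions}

In this subsection, $t>0$ and $K=2\pi N/t$.

\begin{prop}[Central translations]
\label{p.central}
Let $h,v\in H$ be orthonormal and let $c=\omega(h,v)$. Then, for all
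$\theta\in\R$ and Borel $f:G\to[0,\infty)$,
\[
\E\,f\big(g_t\,(0,\theta c)\big)\le e^{K|\theta|}\,\E\,f(g_t).
\]
\end{prop}

\begin{proof}
We may assume that $c\ne0$ and, after exchanging $h$ and $v$ if necessary,
that $\theta\ge0$. Identify the span of $h,v$ with $\mathbb C$ so that $h=1$
and $v=i$. Let $V$ be the space, of real dimension $2N$, of loops
\[
k_s=\sum_{n=1}^Nz_n\big(e^{2\pi ins/t}-1\big),\qquad
z_n\in\mathbb C,\quad 0\le s\le t.
\]
For $k\in V$ we have $g(k)=(0,\alpha(k)c)$, where
$\alpha(k)=\frac12\int_0^t\mathrm{Im}(\bar k_s\dot k_s)\,ds
=\pi\sum_nn|z_n|^2$ is the signed area. Moreover,
\begin{equation}
\label{e.area}
\frac12\|k\|^2=\frac{2\pi^2}{t}\sum_{n=1}^Nn^2|z_n|^2\le K\alpha(k).
\end{equation}

Write $B=b+X$ on $[0,t]$, where $X$ is a standard Gaussian vector in $V$
independent of $b$. By Lemma \ref{l.basic}, almost surely $g(b)$ exists and
\[
g_t=g(b)\,\big(0,\alpha(X)c+\Lambda X\big),\qquad\text{where }
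\Lambda k:=\int_0^t\omega(b_s,\dot k_s)\,ds.
\]
By Fubini's theorem, it suffices to prove the inequality for each fixed $b$.
Then $\Lambda:V\to\bC$ is a fixed linear map, and
\[
\dim\Lambda^{-1}(\R c)\ge2N-(m-1)\ge2.
\]
Choose a plane $V_0\subset\Lambda^{-1}(\R c)$, and write
$\Lambda k=\lambda(k)c$ for $k\in V_0$. Split $X=X_0+X_1$ into its independent
components in $V_0$ and $V_0^\perp$, and fix $X_1$ as well. Now
\[
g_t=x\,\big(0,Q(X_0)c\big),\qquad\text{where }
Q(k):=\alpha(k+X_1)+\lambda(k)
\]
and the point $x=g(b)(0,\Lambda X_1)$ is fixed. On $V_0$, the polynomial
$KQ(k)-\frac12\|k\|^2$ has a nonnegative quadratic part by \eqref{e.area}, so
it is convex. Lemma \ref{l.plane}, applied to $X_0$ and
$\phi(u)=f(x\,(0,uc))$, finishes the proof.
\end{proof}

\begin{cor}
\label{c.Z}
There is a bounded Borel function $Z:G\to\bC$ such that
\begin{equation}
\label{e.Z}
\E\,\partial_cf(g_t)=\E\big[f(g_t)\langle c,Z(g_t)\rangle_\bC\big]
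\end{equation}
for all $f\in\mathcal F$ and $c\in\bC$, and, for all $x\in G$ and $h,v\in H$,
\begin{equation}
\label{e.Zbound}
|\langle\omega(h,v),Z(x)\rangle_\bC|\le K\|h\|_H\|v\|_H.
\end{equation}
\end{cor}

\begin{proof}
Let $c=\omega(h,v)$ with $h,v$ orthonormal, and let $\theta>0$. By Proposition
\ref{p.central} for $\pm\theta$, the law of $g_t(0,\theta c)$ has a density
$D_\theta$ with respect to $\nu_t$, and
$e^{-K\theta}\le D_\theta\le e^{K\theta}$. Let $Z_c$ be a weak limit point of
$(D_\theta-1)/\theta$ in $L^2(\nu_t)$ as $\theta\downarrow0$. Then
$|Z_c|\le K$ and $\int\partial_cf\,d\nu_t=\int fZ_c\,d\nu_t$ for
$f\in\mathcal F$.

Take a basis $c_1,\dots,c_m$ of $\bC$ consisting of such vectors, and define
$Z$ by $\langle c_j,Z\rangle_\bC=Z_{c_j}$. Then \eqref{e.Z} holds by
linearity. By the density of $\mathcal F$, it follows that
$\langle c,Z\rangle_\bC=Z_c$ almost everywhere for each $c$ as above. This
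gives \eqref{e.Zbound} almost everywhere for each orthonormal pair, and so for
each pair, since $\omega(h,v)$ depends only on the component of $v$ orthogonal
to $h$. As $H$ is separable, one null set serves for all pairs, and we set
$Z=0$ on it.
\end{proof}

\subsection{Horizontal directions}

We now combine Corollary \ref{c.Z} with the Cameron-Martin formula.

\begin{prop}[Sub-Gaussian weight]
\label{p.horiz}
For each $T>0$ and each unit vector $h\in H$, there is a random variable $S_h$
such that, for all $f\in\mathcal F$ and $\lambda\in\R$,
\[
\E\,\hat hf(g_T)=\E[f(g_T)S_h]\qquad\text{and}\qquad
\E\,e^{\lambda S_h}\le e^{\kappa\lambda^2/(2T)}.
\]
\end{prop}

\begin{proof}
Put $K=(2+2\pi N)/T$, $\tau=2/K$ and $t=2\pi N/K$, so that $T=\tau+t$. Let $Z$
be given by Corollary \ref{c.Z} for this $t$. By Lemma \ref{l.basic},
$g_T=g_\tau g'$, where $g'$ has law $\nu_t$ and is independent of
$B|_{[0,\tau]}$. On $[0,\tau]$, define
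\[
\varphi(s)=\frac{\sinh(K(\tau-s))}{\sinh2},\qquad k=(1-\varphi)h,\qquad
\zeta=\int_0^\tau\varphi(s)\,\omega(h,dB_s).
\]
Since $\varphi(0)=1$ and $\varphi(\tau)=0$, we have
$g(\varepsilon k)=(\varepsilon h,0)$ and, integrating by parts,
$\int_0^\tau\omega(B_s,\dot k_s)\,ds=-\zeta$. Thus \eqref{e.shift} and
\eqref{e.CM}, used on $[0,\tau]$ with $g'$ held fixed, give
\[
\E\,f\big((\varepsilon h,0)\,g_T\,(0,-\varepsilon\zeta)\big)
=\E\big[f(g_T)\,e^{\varepsilon I(k)-\varepsilon^2\|k\|^2/2}\big].
\]
We may differentiate at $\varepsilon=0$, because $f$ and $f'$ are bounded and
$B_T$, $\zeta$ and $I(k)$ are Gaussian. The result is
\[
\E\,\hat hf(g_T)=\E[f(g_T)I(k)]+\E\,\partial_\zeta f(g_\tau g').
\]
In the last term, hold $B|_{[0,\tau]}$ fixed and apply \eqref{e.Z} to
$f\circ L_{g_\tau}$ with $c=\zeta$. This proves the first assertion, with
\[
S_h:=I(k)+\langle\zeta,Z(g')\rangle_\bC.
\]

For the second, hold $g'$ fixed instead. Define $\eta\in H$ by
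$\langle\eta,v\rangle_H=\langle\omega(h,v),Z(g')\rangle_\bC$ for $v\in H$.
Then $\eta\perp h$ by skew-symmetry, and $\|\eta\|_H\le K$ by
\eqref{e.Zbound}. Given $g'$, the variable
$S_h=\int_0^\tau\langle\varphi\eta-\dot\varphi h,dB_s\rangle_H$ is therefore a
centered Gaussian, with variance at most
\[
\int_0^\tau(\dot\varphi^2+K^2\varphi^2)\,ds
=\varphi\dot\varphi\,\Big|_0^\tau
=\frac{(2+2\pi N)\coth2}{T}\le\frac{\kappa}{T}.
\]
Here we have used $\ddot\varphi=K^2\varphi$ and $\coth2<1.04$.
\end{proof}

\section{The quasi-invariance theorem}
\label{s.qi}

\subsection{Radon-Nikodym derivative estimates}

It remains to integrate Proposition \ref{p.horiz} along a horizontal path.

\begin{thm}[Quasi-invariance of $\nu_T$]
\label{t.qi}
Let $y\in G_{CM}$ and $T>0$. The measures $\nu_T\circ L_y^{-1}$ and
$\nu_T\circ R_y^{-1}$ are equivalent to $\nu_T$. If $J_y$ is the density of
either one with respect to $\nu_T$, then, for all $q\in(1,\infty)$,
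\[
\|J_y\|_{L^q(G,\nu_T)}\le\exp\left(\kappa\,\frac{(q-1)\,d^2(e,y)}{2T}\right).
\]
In particular, \eqref{e.BGM} holds.
\end{thm}

\begin{proof}
Assume that $y\ne e$, and let $\sigma=(A,a)$ be a horizontal path from $e$ to
$y$, of length $\ell>0$. Let $p=q/(q-1)$ and $f\in\mathcal F^+$. For
$s\in[0,1]$, set
\[
r(s)=p-\frac{p-1}{\ell}\int_0^s\|\dot A(u)\|_H\,du,\qquad
\Phi(s)=\frac1{r(s)}\ln\E\,f^{r(s)}(\sigma(s)g_T),
\]
so that $r$ decreases from $p$ to $1$. Fix $s$, write
$\dot A=\|\dot A\|_H\,h$ with $h$ a unit vector, and put
\[
F=\frac{f^r(\sigma g_T)}{\E\,f^r(\sigma g_T)},\qquad\lambda=(q-1)\ell r.
\]
Use \eqref{e.chain}, and apply Proposition \ref{p.horiz} to
$f^r\circ L_\sigma\in\mathcal F$. Since $(p-1)(q-1)=1$, we get
\[
\Phi'=\frac{r'}{r^2}\,\E[F\ln F]+\frac{\|\dot A\|_H}{r}\,\E[FS_h]
=\frac{\|\dot A\|_H}{\lambda r}\,\E\left[F\ln\frac{e^{\lambda S_h}}{F}\right].
\]
As $F$ is a probability density, Jensen's inequality bounds the last
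expectation by $\ln\E\,e^{\lambda S_h}\le\kappa\lambda^2/(2T)$. Therefore
$\Phi'\le\kappa(q-1)\ell\|\dot A\|_H/(2T)$. Integrating over $[0,1]$ and
taking the infimum over $\sigma$ gives
\begin{equation}
\label{e.dual}
\int_Gf\,d(\nu_T\circ L_y^{-1})\le\|f\|_{L^p(G,\nu_T)}
\exp\left(\kappa\,\frac{(q-1)\,d^2(e,y)}{2T}\right).
\end{equation}

By approximation in $L^p(\nu_T+\nu_T\circ L_y^{-1})$, inequality
\eqref{e.dual} holds for every bounded Borel $f\ge0$. Indicator functions show
that $\nu_T\circ L_y^{-1}$ has a density $J_y$, and the choice
$f=(J_y\wedge n)^{q-1}$ with $n\to\infty$ gives the bound on its norm.
Absolute continuity for $y^{-1}$ yields $\nu_T\ll\nu_T\circ L_y^{-1}$.

Finally, inversion conjugates $R_y$ to $L_{y^{-1}}$ and preserves $\nu_T$.
Since $d(e,y^{-1})=d(e,y)$, the statements for right translations follow.
\end{proof}

The two corollaries drawn in \cite{BGM} follow as they do there. Write
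$P_Tf(x)=\E\,f(xg_T)$.

\begin{cor}[Harnack inequality and strong Feller property]
For all $x,y\in G_{CM}$, $T>0$, $p\in(1,\infty)$ and bounded Borel $f\ge0$,
\begin{gather*}
(P_Tf)^p(x)\le P_Tf^p(y)\,
\exp\left(\frac{p}{p-1}\,\frac{\kappa\,d^2(x,y)}{2T}\right),\\
|P_Tf(x)-P_Tf(y)|^2\le\|f\|_\infty^2\big(e^{\kappa d^2(x,y)/T}-1\big).
\end{gather*}
\end{cor}

\begin{proof}
We have $P_Tf(x)=\E[f(yg_T)J(g_T)]$, where $J$ is the density for left
translation by $y^{-1}x$. The first bound is H\"older's inequality. The second
follows from $\|J-1\|_{L^1}^2\le\|J\|_{L^2}^2-1$.
\end{proof}

\subsection{The numerical constant}

We close by showing that the constant printed in the arXiv version of
\cite[Theorem 5.9]{BGM} has to be changed. Nothing above depends on this.

\begin{example}[The three-dimensional Heisenberg group]
\label{ex.false}
Let $W=H=\R^2$, $\bC=\R$ and $\omega(w,w')=w_1w_2'-w_2w_1'$, so that
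$\|\omega\|_2^2=\rho_2=2$. Take $T=1$ and $y=((\varepsilon,0),0)$ with
$\varepsilon>0$. Then $d(e,y)=\varepsilon$, and the printed bound for left
translation reads $\|J_y\|_{L^q}\le e^{3q\varepsilon^2/4}$.

Let $\psi(w,c)=w_1+w_2c$. By L\'evy's area formula \cite{Levy}, under $\nu_1$
the coordinate $c$ has mean $0$ and variance $(1+|w|^2)/12$ given $w$. Also,
$\psi(yx)=\psi(x)+\varepsilon(1+w_2^2/2)$ for $x=(w,c)$. Hence
\[
\E\,\psi(g_1)=0,\qquad\E\,\psi^2(g_1)=\frac{17}{12},\qquad
\E\,\psi(yg_1)=\frac{3\varepsilon}{2}.
\]
Let $q\ge2$, $p=q/(q-1)$ and $\delta=(q-1)\varepsilon$. As
$\big||1+u|^p-1-pu\big|\le\mathrm{const}\cdot u^2$ on $\R$, dominated
convergence gives
\[
\|1+\delta\psi\|_{L^p(\nu_1)}=1+\tfrac{17}{24}(p-1)\delta^2+o(\delta^2).
\]
By H\"older's inequality, the printed bound would imply
$1+\frac32\delta\varepsilon\le
e^{3q\varepsilon^2/4}\|1+\delta\psi\|_{L^p(\nu_1)}$. Comparing the terms of
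order $\varepsilon^2$, we would obtain
\[
\tfrac32(q-1)\le\tfrac34q+\tfrac{17}{24}(q-1),
\]
which fails for every $q>19$. The same computation applies to an
infinite-dimensional $W$ on which $\omega$ involves only two coordinates.
\end{example}

\end{document}
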